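\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{A short proof of the variation bounds for averages over space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosh and Shuin on the $q$-variation of averages over nondegenerate curves in $\R^3$. The necessary conditions are obtained, for every such curve, by testing a single convolution operator on plane waves restricted to a ball or a tube. Sufficiency is deduced from the known local smoothing estimate by an elementary summation lemma, for all exponents at once.
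\end{abstract}

\maketitle

\section{Introduction}

Variational inequalities are quantitative forms of pointwise convergence. They originate in L\'epingle's theorem on martingales \cite{Lep}, and Jones, Seeger and Wright \cite{JSW} developed them for averages over curved submanifolds. For a function $a:(0,\infty)\to\mathbb C$ and $1\le q<\infty$, put
\[
\|a\|_{v_q}=\sup_{L}\ \sup_{0<t_1<\dots<t_L}\Big(\sum_{i=1}^{L-1}|a(t_{i+1})-a(t_i)|^q\Big)^{1/q},
\]
with the usual change for $q=\infty$. By \cite{JSW}, the $q$-variation of the spherical means is bounded on $L^p(\R^n)$ when $p>\frac n{n-1}$ and $q>\max\{2,\frac pn\}$, and is unbounded when $q<\frac pn$. This refines the maximal theorems of Stein \cite{SteinSph} and Bourgain \cite{Bou}. An endpoint estimate and $L^p$ improving bounds were later found by Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BOR}.

Our subject is the corresponding problem for space curves. Let $I$ be a compact interval, and let $\gamma:I\to\R^3$ be a smooth curve such that
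\begin{equation}\label{nondeg}
\det(\gamma'(s),\gamma''(s),\gamma'''(s))\ne0,\qquad s\in I.
\end{equation}
Let $\chi$ be a bump function, that is, a smooth nonnegative function, not identically zero, with support in the interior of $I$. Define
\[
A_tf(x)=\int_I f(x-t\gamma(s))\chi(s)\,ds,\qquad V_q(\A f)(x)=\|t\mapsto A_tf(x)\|_{v_q}.
\]
After work of Pramanik and Seeger \cite{PS}, the maximal function $\sup_t|A_tf|$ was shown to be bounded on $L^p(\R^3)$ exactly for $p>3$, by Beltran, Guo, Hickman and Seeger \cite{BGHS} and by Ko, Lee and Oh \cite{KLO}; see \cite{GOS} for higher dimensions. Gan, Maldague and Oh \cite{GMO} proved the sharp local smoothing estimate for $A_t$, whose optimality is due to Ko, Lee and Oh \cite{KLO2} and to Beltran and Hickman \cite{BH}. Building on these results, Ghosh and Shuin obtained the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{main}
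Let $\gamma$ satisfy \eqref{nondeg} and let $3<p<\infty$. The inequality
\begin{equation}\label{var}
\|V_q(\A f)\|_{L^p(\R^3)}\le C\|f\|_{L^p(\R^3)}
\end{equation}
holds if $q>\max\{3,\frac{6p}{p+4},\frac p2\}$, and fails if $q<\max\{3,\frac{6p}{p+4},\frac p2\}$.
\end{theorem}

The purpose of this article is to give a simpler proof. As in \cite{GS}, we take the local smoothing theorem of \cite{GMO} as known. Some deep input is to be expected, since \eqref{var} contains the maximal theorem. No result of \cite{GS} is used.

The main work in \cite{GS} is the necessity of $q\ge\frac{6p}{p+4}$. It is proved there with a two-parameter random sum of wave packets and the asymptotics of the Fourier transform of the curve measure from \cite{BH}. We observe instead that \eqref{var} bounds the Fourier coefficients of $t\mapsto A_tf$. Each coefficient is a linear convolution operator in $f$, so we may pass to $L^{p'}$ and test it on plane waves cut off to a ball or a tube. The resulting integrals do not oscillate, and all three necessary conditions follow by comparing volumes. The argument applies to every $\gamma$ and $\chi$, while the examples in \cite{GS} are computed for the moment curve and a translate of it.

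For sufficiency, \cite{GS} separates long and short variations, combines dyadic scales with the Fefferman--Stein sharp function, and interpolates between ranges of $p$. We use that $p/q\le2$ throughout the range of the theorem. The dyadic scales can then be combined by Plancherel's theorem (Lemma~\ref{sum}), and no cases arise.

Several ideas are borrowed. Taking a Fourier coefficient in time is familiar from the passage from local smoothing to Bochner--Riesz estimates; see \cite{Tao}. The frequencies in Section~\ref{sec:third} lie on the cone used in \cite{BH,GS}, and testing a square function inequality on modulated indicator functions goes back to Fefferman \cite{Fef}. Estimates like Proposition~\ref{global} are known from sharp function arguments \cite{See,PRS,BOR,GS}. Lemma~\ref{sum}, which replaces those arguments, is modelled on the Burkholder--Rosenthal inequality \cite{Bur} and on the high--low splitting in \cite{GWZ}. Subtracting a semigroup to handle low frequencies is a standard device; see for instance \cite{NW}.

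Sections~\ref{sec:two} and~\ref{sec:third} contain the necessary conditions, and Section~\ref{sec:suff} the proof of sufficiency.

\subsection{Preliminaries}
For a function or measure $K$ on $\R^3$, let $K_t$ be the dilate with $\widehat{K_t}(\xi)=\widehat K(t\xi)$. Thus $A_tf=\mu_t*f$, where $\mu$ is the image of $\chi(s)\,ds$ under $\gamma$. We write $V_q[K]f(x)=\|t\mapsto K_t*f(x)\|_{v_q}$ and
\[
\sigma(p)=\min\Big\{\frac13,\ \frac13\Big(\frac12+\frac2p\Big),\ \frac2p\Big\},
\]
so that the threshold in Theorem~\ref{main} is $1/\sigma(p)$. Besides textbook facts we use the following two theorems, and only in Section~\ref{sec:suff}. In the first, $L^p_\alpha$ is the Sobolev space of order $\alpha$.

\begin{theorem}[{\cite[Theorem 1.1]{GMO}}]\label{LS}
If $\gamma$ satisfies \eqref{nondeg}, $2\le p<\infty$ and $\alpha<\sigma(p)$, then
\[
\Big(\int_1^2\|A_tf\|_{L^p_\alpha(\R^3)}^p\,dt\Big)^{1/p}\lesssim\|f\|_p .
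\]
\end{theorem}

By linearity this also holds when $\chi$ is any smooth function supported in the interior of $I$. The second theorem is the classical variational inequality for the heat semigroup.

\begin{theorem}[\cite{JR}; see also \cite{LX}]\label{heat}
Let $\Phi(x)=e^{-\pi|x|^2}$. If $1<p<\infty$ and $q>2$, then $\|V_q[\Phi]f\|_p\lesssim\|f\|_p$.
\end{theorem}

We also recall a standard embedding (cf.\ \cite{JSW}). Let $1<q<\infty$. For real $u,v$ we have $|u-v|^q\le2^{q-1}\big||u|^{q-1}u-|v|^{q-1}v\big|$. Hence $\|a\|_{v_q}^q\lesssim\int_0^\infty|a|^{q-1}|a'|\,dt$ for real $C^1$ functions $a$, and therefore for complex ones. For Schwartz functions $K$ and $f$, put
\[
G_q[K]f(x)=\Big(\int_0^\infty|K_t*f(x)|^q\,\frac{dt}t\Big)^{1/q},
\]
and let $\dot K$ have Fourier transform $\xi\cdot\nabla\widehat K(\xi)$, so that $t\partial_tK_t=\dot K_t$. H\"older's inequality, first in $t$ and then in $x$, gives
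\begin{equation}\label{sobolev}
\|V_q[K]f\|_p\lesssim\|G_q[K]f\|_p^{1/q'}\,\|G_q[\dot K]f\|_p^{1/q}.
\end{equation}

\section{Necessity of $q\ge\frac p2$ and $q\ge3$}\label{sec:two}

In this section and the next, we assume that \eqref{var} holds for all Schwartz functions, for some $1<p<\infty$ and $q\ge1$. We first choose a convenient point of the curve. Part (ii) below is automatic when $\gamma$ is injective.

\begin{lemma}\label{point}
There is $s_0\in I$ such that
\begin{enumerate}
\item[(i)] $\chi(s_0)>0$, and $\gamma(s_0),\gamma'(s_0),\gamma''(s_0)$ are linearly independent;
\item[(ii)] for each neighbourhood $J$ of $s_0$, the arc $\gamma(J)$ contains all points of $\gamma(I)$ sufficiently close to $\gamma(s_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $O$ of points satisfying (i) is open. If it were empty, then $\gamma=a_1\gamma'+a_2\gamma''$ on some interval, with smooth $a_1,a_2$. Differentiation gives $\gamma'=a_1'\gamma'+(a_1+a_2')\gamma''+a_2\gamma'''$. By \eqref{nondeg}, $a_2=0$ and then $a_1=0$, so $\gamma$ vanishes on an interval, which is absurd.

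Since $\gamma$ is locally injective, its fibres are finite. Choose $s_0\in O$ so that $\gamma(s_0)$ has the fewest preimages, say $s_0,\dots,s_m$. Let $J_i$ be a compact interval which is a neighbourhood of $s_i$ in $I$ and on which $\gamma$ is injective. For $s$ near $s_0$, all preimages of $\gamma(s)$ lie in $\bigcup J_i$, so by minimality each $J_i$ contains one. Thus $(\gamma|_{J_i})^{-1}\circ\gamma$ is defined near $s_0$. It is continuous and injective, hence open. It follows that $\gamma^{-1}(\gamma(J))$ is a neighbourhood of every $s_i$, and (ii) follows by compactness.
\end{proof}

Fix a short compact interval $J$ centred at $s_0$ on which (i) holds. As $\gamma(s_0)$ and $\gamma'(s_0)$ are independent, we may assume that
\begin{equation}\label{bilip}
|t\gamma(s)-\tau\gamma(u)|\sim|t-\tau|+|s-u|,\qquad s,u\in J,\quad t,\tau\in[\tfrac12,2].
\end{equation}
For $u\in J$, define the vector $b(u)$ by
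\[
b(u)\cdot\gamma(u)=1,\qquad b(u)\cdot\gamma'(u)=b(u)\cdot\gamma''(u)=0 .
\]
Fix a small $\eta>0$ and put $J_0=[s_0-\eta,s_0+\eta]$. Let $0<\delta<\eta/3$. For $s\in I$, $u\in J_0$ and $t,\tau\in[1-2\eta,1+2\eta]$, we claim that
\begin{equation}\label{flat}
|t\gamma(s)-\tau\gamma(u)|\le3\delta\quad\Longrightarrow\quad|t-\tau|\lesssim\delta\ \text{ and }\ |1-b(u)\cdot\gamma(s)|\lesssim\delta^3 .
\end{equation}
Indeed, the hypothesis gives $|\gamma(s)-\gamma(s_0)|\lesssim\eta$. For small $\eta$, Lemma~\ref{point}(ii) therefore lets us assume that $s\in J$. Now apply \eqref{bilip} and Taylor's formula at $u$.

For $u\in J_0$, let $\Theta(u)$ be the open $\delta$-neighbourhood of the segment $\{\tau\gamma(u):|\tau-1|\le\eta\}$. This tube has volume $\sim\delta^2$. By \eqref{bilip}, there are $N\sim\delta^{-1}$ points $u_1,\dots,u_N\in J_0$ whose tubes are disjoint. Their union $\Omega$ satisfies $|\Omega|\sim\delta$.

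The operator that we shall test is
\[
T_\lambda f=\int_{1-\eta}^{1+\eta}e^{i\lambda t}A_tf\,dt,\qquad \lambda=\frac{\pi n}\eta,\quad n\in\mathbb N .
\]

\begin{lemma}\label{coefficient}
We have $\|T_\lambda f\|_{p'}\lesssim\lambda^{-1/q}\|f\|_{p'}$ for all $f\in L^{p'}$.
\end{lemma}

\begin{proof}
Put $h=\pi/\lambda$. Since $e^{i\lambda h}=-1$ and $nh=\eta$,
\[
T_\lambda f=\int_{1-\eta}^{1-\eta+h}e^{i\lambda t}\sum_{j=0}^{n-1}\big(A_{t+2jh}f-A_{t+(2j+1)h}f\big)\,dt .
\]
By H\"older's inequality, $|T_\lambda f|\le hn^{1-1/q}V_q(\A f)\lesssim\lambda^{-1/q}V_q(\A f)$. So $T_\lambda$ has norm $O(\lambda^{-1/q})$ on $L^p$. Being convolution with a finite measure, it has the same norm on $L^{p'}$.
\end{proof}

All our test functions have the form $f(x)=e^{i\zeta\cdot x}\mathbf 1_E(x)$. For these,
\[
T_\lambda f(y)=e^{i\zeta\cdot y}\iint_De^{it(\lambda-\zeta\cdot\gamma(s))}\chi(s)\,ds\,dt,
\]
where $D=\{(t,s)\in[1-\eta,1+\eta]\times I:\ y-t\gamma(s)\in E\}$. If the phase $t(\lambda-\zeta\cdot\gamma(s))$ stays within distance $1$ of a constant on $D$, then there is no cancellation, and
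\begin{equation}\label{test}
|T_\lambda f(y)|\ge\frac12\iint_D\chi(s)\,ds\,dt.
\end{equation}
Below, $c>0$ is a small fixed constant and $\lambda\to\infty$.

\begin{prop}\label{ball}
If \eqref{var} holds, then $q\ge p/2$.
\end{prop}

\begin{proof}
Take $\delta=c\lambda^{-1}$, $\zeta=0$ and $E=B(0,2\delta)$. Let $y\in\Theta(u)$, and choose $\tau$ with $|\tau-1|\le\eta$ and $|y-\tau\gamma(u)|<\delta$. By \eqref{bilip}, $D$ contains a square of side $\sim\delta$ with a corner at $(\tau,u)$. Together with the triangle inequality, this shows that
\begin{equation}\label{ballD}
\iint_D\chi\gtrsim\delta^2,\qquad\text{and}\qquad|t\gamma(s)-\tau\gamma(u)|\le3\delta\ \text{ on }D.
\end{equation}
By \eqref{flat}, the phase on $D$ is $\lambda\tau+O(c)$. Thus \eqref{test} gives $|T_\lambda f|\gtrsim\delta^2$ on $\Omega$, and Lemma~\ref{coefficient} yields
\[
\delta^2\,\delta^{1/p'}\lesssim\lambda^{-1/q}\delta^{3/p'} .
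\]
This says $\lambda^{-2/p}\lesssim\lambda^{-1/q}$, so $q\ge p/2$.
\end{proof}

\begin{prop}\label{tube}
If \eqref{var} holds, then $q\ge3$.
\end{prop}

\begin{proof}
Take $\delta=c\lambda^{-1/3}$ and $\zeta=\lambda b(s_0)$, and let $E$ be the $2\delta$-neighbourhood of $\{v\gamma(s_0):|v|\le\eta\}$. Let $y\in\Theta(s_0)$, and choose $\tau$ with $|\tau-1|\le\eta$ and $|y-\tau\gamma(s_0)|<\delta$. The set $D$ contains all $(t,s)$ with $|t-1|\le\eta$, $|t-\tau|\le\eta$ and $|s-s_0|\le c\delta$. Hence $\iint_D\chi\gtrsim\delta$.

If $(t,s)\in D$, then $|t\gamma(s)-(\tau-v)\gamma(s_0)|\le3\delta$ for some $|v|\le\eta$. By \eqref{flat}, the phase is $O(\lambda\delta^3)=O(c^3)$. Thus $|T_\lambda f|\gtrsim\delta$ on $\Theta(s_0)$. Since $|\Theta(s_0)|\sim|E|$, Lemma~\ref{coefficient} gives $\lambda^{-1/3}\lesssim\lambda^{-1/q}$, so $q\ge3$.
\end{proof}

\section{Necessity of $q\ge\frac{6p}{p+4}$}\label{sec:third}

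Here we combine the ball from Proposition~\ref{ball} with the modulation from Proposition~\ref{tube}. Different modulations of one ball are sent to different tubes.

\begin{prop}\label{third}
If \eqref{var} holds, then $q\ge\frac{6p}{p+4}$.
\end{prop}

\begin{proof}
Take $\delta=c\lambda^{-1/3}$ and
\[
f_\nu(x)=e^{i\lambda b(u_\nu)\cdot x}\,\mathbf 1_{B(0,2\delta)}(x),\qquad1\le\nu\le N.
\]
For $y\in\Theta(u_\nu)$, statement \eqref{ballD} holds with $u=u_\nu$, since it is valid for any small $\delta$. By \eqref{flat}, the phase $t\lambda(1-b(u_\nu)\cdot\gamma(s))$ is $O(c^3)$ on $D$. Hence $|T_\lambda f_\nu|\gtrsim\delta^2$ on $\Theta(u_\nu)$, by \eqref{test}.

Apply Lemma~\ref{coefficient} to $\sum_\nu\pm f_\nu$ and average over the signs. Khintchine's inequality gives
\[
\delta^2|\Omega|^{1/p'}\lesssim\Big\|\Big(\sum_\nu|T_\lambda f_\nu|^2\Big)^{1/2}\Big\|_{p'}
\lesssim\lambda^{-1/q}\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_{p'}\sim\lambda^{-1/q}N^{1/2}\delta^{3/p'}.
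\]
As $|\Omega|\sim\delta$ and $N\sim\delta^{-1}$, this says $\delta^{\frac12+\frac2p}\lesssim\lambda^{-1/q}$. Therefore $\frac1q\le\frac13\big(\frac12+\frac2p\big)=\frac{p+4}{6p}$.
\end{proof}

Propositions~\ref{ball}, \ref{tube} and~\ref{third} prove the negative part of Theorem~\ref{main}.

\section{Proof of the sufficiency part of Theorem~\ref{main}}\label{sec:suff}

\subsection{Preparatory results}
Let $\omega$ be the multiple of $(1+|x|)^{-5}$ with integral one. The next lemma sums functions $g_j$ which are essentially constant at scale $2^{j-k}$ and whose averages at scale $2^j$ are under control.

\begin{lemma}\label{sum}
Let $1<r\le2$ and $k\ge1$. Suppose that $g_j,h_j\in L^r$ are nonnegative and that, uniformly in $j\in\Z$,
\[
g_j\lesssim g_j*\omega_{2^{j-k}},\qquad g_j*\omega_{2^j}\lesssim h_j*\omega_{2^j}.
\]
Then
\[
\Big\|\sum_jg_j\Big\|_r\lesssim\Big\|\sum_jh_j\Big\|_r+k^{1/2}\Big(\sum_j\|g_j\|_r^r\Big)^{1/r}.
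\]
\end{lemma}

\begin{proof}
We may assume that the sums are finite. With $\Delta_j=\omega_{2^{j-k}}-\omega_{2^j}$, the hypotheses give
\[
\sum_jg_j\lesssim\sum_jh_j*\omega_{2^j}+\Big|\sum_jg_j*\Delta_j\Big|.
\]
For $w\ge0$ we have $\int w\sum_jh_j*\omega_{2^j}\lesssim\int Mw\sum_jh_j$, where $M$ is the Hardy--Littlewood maximal operator. By duality, the first term has $L^r$ norm $\lesssim\|\sum_jh_j\|_r$.

For the second term, consider the linear map $(g_j)\mapsto\sum_jg_j*\Delta_j$ from $\ell^r(L^r)$ to $L^r$. Its norm is at most $2$ when $r=1$. Since $|x|\omega$ and $\nabla\omega$ are integrable,
\[
|\widehat{\Delta_j}(\xi)|\lesssim\min\big\{2^j|\xi|,\ 1,\ (2^{j-k}|\xi|)^{-1}\big\},\qquad\text{so}\qquad\sum_j|\widehat{\Delta_j}(\xi)|^2\lesssim k .
\]
By Cauchy--Schwarz and Plancherel, the norm is $O(k^{1/2})$ when $r=2$. The Riesz--Thorin theorem gives the same bound for $1<r<2$.
\end{proof}

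\begin{prop}\label{global}
Let $2\le q<p\le2q$ and $0<\alpha<\sigma(p)$. Let $\psi$ be a Schwartz function with $\widehat\psi$ supported in $\{\frac12\le|\xi|\le2\}$, and allow the cutoff $\chi$ defining $\mu$ to change sign. Then, for $k\ge1$,
\[
\|G_q[\mu*\psi_{2^{-k}}]f\|_p\lesssim k\,2^{-k\alpha}\|f\|_p .
\]
\end{prop}

\begin{proof}
Write $K=\mu*\psi_{2^{-k}}$ and $r=p/q\in(1,2]$. We have $K_t*f=\psi_{2^{-k}t}*A_tf$, and convolution with $\psi_{2^{-k}t}$ maps $L^m_\alpha$ to $L^m$ with norm $O(2^{-k\alpha})$ for $1\le t\le2$. Since $\sigma(q)\ge\sigma(p)$, Theorem~\ref{LS} gives
\begin{equation}\label{single}
\int_1^2\|K_t*f\|_m^m\,dt\lesssim2^{-k\alpha m}\|f\|_m^m\qquad\text{for }m=q\text{ and }m=p .
\end{equation}
Let $f_j$ be a smooth Littlewood--Paley piece of $f$ with $\widehat{f_j}=\widehat f$ on $\{2^{k-j-2}\le|\xi|\le2^{k-j+1}\}$. Then
\[
(G_q[K]f)^q=\sum_{j\in\Z}g_j,\qquad\text{where}\qquad g_j=\int_{2^j}^{2^{j+1}}|K_t*f_j|^q\,\frac{dt}t .
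\]
We claim that
\begin{align}
\|g_j\|_r^r&\lesssim2^{-k\alpha p}\|f_j\|_p^p,\label{a}\\
g_j&\lesssim g_j*\omega_{2^{j-k}},\label{b}\\
g_j*\omega_{2^j}&\lesssim2^{-k\alpha q}|f_j|^q*\omega_{2^j}.\label{c}
\end{align}
By scaling we may take $j=0$. Estimate \eqref{a} follows from H\"older's inequality in $t$ and \eqref{single} with $m=p$. For $1\le t\le2$, the function $K_t*f_0$ has Fourier support in $\{|\xi|\le2^{k+1}\}$. It is therefore reproduced by a kernel bounded by $C\omega_{2^{-k}}$, and Jensen's inequality gives \eqref{b}.

To prove \eqref{c}, put $R=1+4\max|\gamma|$. The decay of $\psi$ shows that $|K_t(z)|\lesssim2^{-2k}\omega(z)$ for $|z|\ge R$ and $1\le t\le2$. Fix $x$ and split $f_0$ into its parts inside and outside $B(x,R+1)$. Use \eqref{single} with $m=q$ for the first part, and the kernel bound for the second. With Jensen's inequality, we get
\[
\int_{B(x,1)}g_0\lesssim2^{-k\alpha q}\int_{B(x,R+1)}|f_0|^q+\big(2^{-2k}|f_0|*\omega(x)\big)^q\lesssim2^{-k\alpha q}\,|f_0|^q*\omega(x).
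\]
Convolving with $\omega$ gives \eqref{c}, because $\omega\lesssim\mathbf 1_{B(0,1)}*\omega$ and $\omega*\omega\lesssim\omega$.

Now apply Lemma~\ref{sum} with $h_j=2^{-k\alpha q}|f_j|^q$ and use \eqref{a}:
\[
\|G_q[K]f\|_p^q\lesssim2^{-k\alpha q}\bigg(\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_p^q+k^{1/2}\Big\|\Big(\sum_j|f_j|^p\Big)^{1/p}\Big\|_p^q\bigg).
\]
Since $p,q\ge2$, both norms are at most $\|(\sum_j|f_j|^2)^{1/2}\|_p$, which is $O(\|f\|_p)$ by the Littlewood--Paley inequality.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{main}}
Let $p>3$ and $q>1/\sigma(p)$. Since $1/\sigma(p)<p$ and $V_q$ decreases with $q$, we may assume that $q<p$. Then $3<q<p<2q$. Fix $\alpha$ with $1/q<\alpha<\sigma(p)$, and suppose first that $f$ is a Schwartz function.

Choose $\varphi$ so that $\widehat\varphi$ is smooth, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\widehat\psi(\xi)=\widehat\varphi(\xi)-\widehat\varphi(2\xi)$, $K^0=\mu*\varphi$, and $K^k=\mu*\psi_{2^{-k}}$ for $k\ge1$. Then $A_tf(x)=\sum_{k\ge0}K^k_t*f(x)$ for all $x$ and $t$, so
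\[
V_q(\A f)\le\sum_{k\ge0}V_q[K^k]f .
\]

For $k=0$, write $K^0=(\int\chi)\Phi+\Psi$. The first term is covered by Theorem~\ref{heat}. Both $\Psi$ and $\dot\Psi$ are Schwartz functions of mean zero, so the square functions $G_2[\Psi]$ and $G_2[\dot\Psi]$ are bounded on $L^p$ \cite[Chapter I, \S6]{Stein}. By \eqref{sobolev}, the same is true of $V_2[\Psi]$, which dominates $V_q[\Psi]$.

For $k\ge1$, let $\mu^l$ be the measure $\mu$ with $\chi$ replaced by $\gamma_l\chi$, where $\gamma=(\gamma_1,\gamma_2,\gamma_3)$. The product rule gives
\[
\dot K^k=\mu*\dot\psi_{2^{-k}}-2^k\sum_{l=1}^3\mu^l*(\partial_l\psi)_{2^{-k}} .
\]
Proposition~\ref{global} applies to $K^k$ and to each of these four convolutions. Hence \eqref{sobolev} yields
\[
\|V_q[K^k]f\|_p\lesssim k\,2^{-k(\alpha-1/q)}\|f\|_p .
\]
Summing over $k$ proves \eqref{var} for Schwartz functions.

The extension to a Borel function $f\in L^p$ is routine. Since $\sup_t|A_tf|\le|A_1f|+V_q(\A f)$, the maximal inequality holds for Schwartz functions. It passes to nonnegative lower semicontinuous functions by monotone convergence, and to Borel functions by majorisation. Thus there are Schwartz functions $f_n\to f$ in $L^p$ with $\sup_tA_t|f-f_n|\to0$ almost everywhere. Then $V_q(\A f)\le\liminf_nV_q(\A f_n)$ almost everywhere, and Fatou's lemma completes the proof.\qed

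\begin{remark}
The same proof applies to nondegenerate curves in $\R^n$, $n\ge3$, for which \cite{GMO} gives the exponent $\min\{\frac1n,\frac1n(\frac12+\frac2p),\frac2p\}$. One takes $\omega\sim(1+|x|)^{-n-2}$, chooses $b(u)$ orthogonal to $\gamma'(u),\dots,\gamma^{(n-1)}(u)$, and replaces $\lambda^{-1/3}$ by $\lambda^{-1/n}$. The threshold for $q$ becomes $\max\{n,\frac{2np}{p+4},\frac p2\}$. Sufficiency then follows when the threshold is less than $p$, that is, for $p>\max\{n,2n-4\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{Sharp $L^p$ bounds for the helical maximal function}, Amer. J. Math. 147 (2025).

\bibitem{BH} D. Beltran and J. Hickman, \emph{A counterexample for local smoothing for averages over curves}, arXiv:2505.07788.

\bibitem{BOR} D. Beltran, R. Oberlin, L. Roncal, A. Seeger and B. Stovall, \emph{Variation bounds for spherical averages}, Math. Ann. 382 (2022), 459--512.

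\bibitem{Bou} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{Fef} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{GMO} S. Gan, D. Maldague and C. Oh, \emph{Sharp local smoothing estimates for curve averages}, arXiv:2507.09696.

\bibitem{GOS} S. Gan, C. Oh and J. Shin, \emph{Sharp helical maximal estimates in all dimensions}, arXiv:2610.37250.

\bibitem{GS} A. Ghosh and K. Shuin, \emph{Variation bounds for averages over nondegenerate curves}, arXiv:2611.24746.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020), 551--581.

\bibitem{JR} R. L. Jones and K. Reinhold, \emph{Oscillation and variation inequalities for convolution powers}, Ergodic Theory Dynam. Systems 21 (2001), 1809--1829.

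\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

\bibitem{KLO} H. Ko, S. Lee and S. Oh, \emph{Maximal estimates for averages over space curves}, Invent. Math. 228 (2022), 991--1035.

\bibitem{KLO2} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi 11 (2023), e4.

\bibitem{LX} C. Le Merdy and Q. Xu, \emph{Strong $q$-variation inequalities for analytic semigroups}, Ann. Inst. Fourier 62 (2012), 2069--2097.

\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{NW} X. Nie and P. Wang, \emph{On variational inequalities for averages over hypersurfaces}, arXiv:2611.01816.

\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. 202 (2011), 1--15.

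\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem{See} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{SteinSph} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, \emph{From rotating needles to stability of waves: emerging connections between combinatorics, analysis, and PDE}, Notices Amer. Math. Soc. 48 (2001), 294--303.

\end{thebibliography}

\end{document}
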